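\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[citecolor=blue,colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Ric}{\mathsf{Ric}}
\newcommand{\Vol}{\mathsf{Vol}}
\newcommand{\II}{\mathrm{I\!I}}
\newcommand{\X}{\mathsf{X}}
\newcommand{\sd}{\mathsf{d}}
\newcommand{\de}{\mathrm{d}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\tr}{tr}

\title[An elementary proof of a splitting theorem]{An elementary proof of the splitting theorem for manifolds with a parabolic convex boundary component}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cucinotta and Mondino proved a version of the Kasue and Croke--Kleiner splitting theorems in which one boundary component is parabolic rather than compact. We give a short proof of their result, which treats its three cases at once and uses neither optimal transport nor Alexandrov geometry. After attaching a cylinder to the parabolic component, as they do, we need only two observations:
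\begin{itemize}
\item the junction can be smoothed by reparametrizing the family of metrics of the parallel hypersurfaces;
\item averaging an exponential of a distance function along the rays of the cylinder gives a bounded subharmonic function on the parabolic component.
\end{itemize}
\end{abstract}

\maketitle

\section{Introduction}

By the Cheeger--Gromoll theorem \cite{CG}, a line in a complete manifold of non-negative Ricci curvature forces the manifold to split. For manifolds with boundary, a shortest segment between two mean-convex boundary components plays the role of the line. Such a segment exists when one of the two components is compact, and this leads to the splitting theorem of Kasue \cite{Kasue}. Croke and Kleiner \cite{CK} found its counterpart for negative Ricci lower bounds.

Throughout, $(M^n,g)$ is a smooth, connected, metrically complete Riemannian manifold with boundary, and $n\geq2$. With $\nu$ the outward unit normal, our conventions for the second fundamental form and the mean curvature of the boundary are
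\[
\II(Y,Z):=g(\nabla_Y\nu,Z),\qquad H:=\frac{\tr\II}{n-1}.
\]
If $S$ is a union of boundary components, $g_S$ is the induced metric and $\Ric_S$ is the Ricci tensor of $g_S$.

\begin{thm*}[{\cite{Kasue}, \cite[Theorem 1]{CK}}]
Suppose that $\partial M$ has two components $S$ and $S'$, at least one of them compact. If $\Ric_M\geq-(n-1)\kappa^2$, $H_S\geq\kappa$ and $H_{S'}\geq-\kappa$ for some $\kappa\in\{0,1\}$, then $M$ is isometric to $(S\times[0,l],\de t^2+e^{-2\kappa t}g_S)$ for some $l>0$.
\end{thm*}

Without compactness, the difficulty is that the distance between the components need not be attained. Cucinotta and Mondino \cite{CM} overcame it for a \emph{parabolic} component, that is, one with no positive Green function. Equivalently, every bounded continuous subharmonic function on it is constant \cite[Theorem 5.1]{Gri}. Our purpose is to give a simpler proof of their main results \cite[Theorems 1.1--1.3]{CM}, which are the following. In each of them, $S$ is a connected component of $\partial M$ and $S':=\partial M\setminus S$ is non-empty.

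\begin{thm}\label{T1}
Suppose that $S$ is parabolic with $\Ric_S\geq0$, and that
\[
\Ric_M\geq0,\qquad \II_S\geq0,\qquad H_{S'}\geq0.
\]
Then $M$ is a Riemannian product $S\times[0,l]$ for some $l>0$.
\end{thm}

For a negative Ricci lower bound there are two statements, since $S$ can be either the larger or the smaller end of the warped product.

\begin{thm}\label{T2}
Suppose that $S$ is parabolic with $\Ric_S\geq0$, and that
\[
\Ric_M\geq-(n-1),\qquad \II_S\geq1,\qquad H_{S'}\geq-1.
\]
Then $M$ is isometric to $(S\times[0,l],\de t^2+e^{-2t}g_S)$ for some $l>0$.
\end{thm}

\begin{thm}\label{T3}
Suppose that $S$ is parabolic with $\Ric_S\geq0$, and that
\[
\Ric_M\geq-(n-1),\qquad \II_S\geq-1,\qquad H_{S'}\geq1.
\]
Then $S'$ is connected and $M$ is isometric to $(S'\times[0,l],\de t^2+e^{-2t}g_{S'})$ for some $l>0$.
\end{thm}

We refer to \cite{CM} for applications to $3$- and $4$-manifolds and to half-space theorems.

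\begin{remark}[On the original proof]
We take from \cite{CM} the idea of attaching a cylinder $S\times[0,\infty)$ to $M$ and showing that $\sd-t$ is constant on it, where $\sd$ is the distance from $S'$ and $t$ is the height. We replace the proofs of the two main steps.

The first is an upper bound for $\Delta\sd$. In \cite{CM}, Schlichting's smoothing \cite{Sch} and the stability of optimal transport give a local curvature-dimension condition. A second smoothing and Toponogov's theorem exclude branching geodesics. The bound then comes from needle decomposition and the representation formula of \cite{CaMo}. Here it comes from one explicit smoothing and the second variation of length.

The second is a Liouville theorem on the cylinder. In \cite{CM} it is proved by a Caccioppoli inequality and cut-off functions, for an exponentially weighted measure chosen according to the case. Here, one integration by parts in $t$ reduces it to the Liouville property of $S$.
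\end{remark}

\begin{remark}[On smoothing glued metrics]
That a convex junction can be smoothed while almost preserving a Ricci lower bound goes back to Perelman \cite{Per}; see also \cite{Sch,RW,Ket}. Lemma \ref{L:smooth} is an instance of this principle. We prove it in full, because the argument is short when one side is a cylinder. Building a metric on a cylinder by reparametrizing a path of metrics is a familiar device from \cite{GL}.
\end{remark}

\begin{remark}[On a related result by Colding--Minicozzi]
For two disjoint minimal hypersurfaces of Euclidean space, Colding and Minicozzi \cite{CoMi} show that a power of the distance from one is superharmonic on the other. They recover the half-space theorem from the parabolicity of the plane. We also apply parabolicity on the hypersurface itself. Their computation uses the explicit Hessian of a Euclidean distance function, whereas averaging along the cylinder requires only a bound on the Laplacian.
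\end{remark}

Here is the argument for Theorem \ref{T1}. Smoothing the junction and applying the classical Laplacian comparison gives $\Delta\sd\leq0$. On the cylinder, $w:=e^{-n(\sd-t)}$ is then bounded, non-decreasing in $t$, and satisfies $\Delta w\geq2n\,\partial_tw$. It follows that
\[
U(x):=\int_0^\infty te^{-3t}\,w(x,t)\,\de t
\quad\text{satisfies}\quad
\Delta_SU\geq\int_0^\infty e^{-3t}\,\partial_tw\,\de t\geq0.
\]
Parabolicity makes $U$ constant, and the same inequality then makes $w$ constant. Thus every point of $S$ realizes the distance between $S$ and $S'$, and the Riccati equation along the normal segments gives the splitting.

\section{Preliminary lemmas}\label{S2}

We start with two classical tools. Consider a metric $\de t^2+g_t$, and let $A:=\frac12g_t^{-1}\partial_tg_t$ be the shape operator of its slices. For $Y,Z$ tangent to a slice, the traced Riccati, Codazzi and Gauss equations read
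\begin{equation}\label{E:Ric}
\begin{aligned}
\Ric(\partial_t,\partial_t)&=-\tr(\partial_tA)-\tr(A^2),\\
\Ric(\partial_t,Y)&=(\operatorname{div}_{g_t}A-\de\tr A)(Y),\\
\Ric(Y,Z)&=\Ric_{g_t}(Y,Z)-g_t\big((\partial_tA+(\tr A)A)Y,Z\big).
\end{aligned}
\end{equation}

The second tool is the Laplacian comparison for the distance from the boundary \cite{Cal,KasueLap}. We recall its proof to make clear that completeness is not needed. An \emph{upper barrier} for a function $r$ at $p$ is a smooth function $\hat r\geq r$, defined near $p$, with $\hat r(p)=r(p)$.

\begin{lemma}\label{L:classical}
Let $c\in\mathbb R$ and $K>c^2$, and let $\eta:[0,\infty)\to\mathbb R$ solve
\[
\eta'=K-\eta^2,\qquad\eta(0)=c.
\]
Let $W^n$ be a smooth, possibly incomplete, Riemannian manifold with $\Ric\geq-(n-1)K$, whose boundary has $H\geq-c$. Let $r$ be the distance from the boundary. If an interior point $p$ is joined to the boundary by a shortest path, then $r$ has an upper barrier at $p$ with $\Delta\hat r(p)\leq(n-1)\eta(r(p))$.
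\end{lemma}

\begin{proof}
The path is a geodesic $\gamma:[0,L]\to W$, $L=r(p)$, which leaves the boundary orthogonally and does not meet it again. Let $E_1,\dots,E_{n-1}$ be parallel orthonormal fields normal to $\gamma$. Set $f(s):=\exp\int_0^s\eta$, so that $f''=Kf$, $f(0)=1$ and $f'(0)=c$. For $q$ near $p$, choose curves $\gamma_q$ from the boundary to $q$, depending smoothly on $q$, with $\gamma_p=\gamma$. We choose them so that the variation field is $fE_i/f(L)$ when $q$ moves in the direction $E_i$, and is tangent to $\gamma$ when $q$ moves along $\gamma$. The length $\hat r(q)$ of $\gamma_q$ is an upper barrier, and the second variation formula gives
\[
\Delta\hat r(p)\leq\frac{n-1}{f(L)^2}\Big(c+\int_0^L\big((f')^2+Kf^2\big)\,\de s\Big)=(n-1)\eta(L).\qedhere
\]
\end{proof}

On a smooth manifold, if a continuous function $r$ has at each point of an open set an upper barrier whose Laplacian at that point is at most a constant $C$, then $\Delta r\leq C$ on that set in the sense of distributions; see \cite{Ishii} or \cite[Appendix A]{MMU}.

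\medskip

We now attach the cylinder. In the rest of this section, $\kappa\in\{-1,0,1\}$, $S$ is any union of components of $\partial M$, $S':=\partial M\setminus S\neq\emptyset$, and
\begin{equation}\label{E:hyp}
\Ric_M\geq-(n-1)\kappa^2,\qquad\II_S\geq\kappa,\qquad\Ric_S\geq0.
\end{equation}
Near $S$ we use the coordinates $(x,t)\mapsto\exp_x(t\nu)$, with $x\in S$ and $t\leq0$. In these coordinates $g=\de t^2+g_t$, where $g_0=g_S$ and $\frac12\partial_tg_t|_{t=0}=\II_S$. Letting $t$ take positive values too, we obtain a smooth manifold
\[
\X:=M\cup N,\qquad N:=S\times(0,\infty),\qquad\partial\X=S'.
\]
We extend $g$ to a continuous metric on $\X$ by setting
\[
g:=\de t^2+e^{2\kappa t}g_S\quad\text{on }N.
\]
Bounded subsets of $\X$ are relatively compact. Indeed, a curve of length at most $R$ starting in $M$ reaches height at most $R$, and collapsing $N$ onto $S$ turns it into a curve of length at most $e^RR$ in the complete manifold $M$.

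Let $\sd$ be the distance from $S'$ in $\X$. By the compactness just noted, every point is joined to $S'$ by a shortest path. In particular, $|\nabla\sd|=1$ almost everywhere.

\begin{lemma}\label{L:smooth}
On every bounded open set $W\subset\X$ there are smooth metrics $g^j$, equal to $g$ near $S'\cap W$ and converging uniformly to $g$, such that
\[
\Ric_{g^j}\geq-(n-1)(\kappa^2+1/j).
\]
\end{lemma}

\begin{proof}
Only a compact part of $S$ is involved, so the coordinates $(x,t)$ exist on a collar of fixed width and all estimates below are uniform in $x$. Fix $a<\kappa$. For $t\leq0$, write
\[
g_t=e^{2at}h_t,\qquad B_t:=\tfrac12h_t^{-1}\partial_th_t.
\]
Then $h_0=g_S$ and $B_0\geq(\kappa-a)\Id$.

We slow down the path $h_t$ until it stops at $h_0$. Let $\rho$ be a smooth even probability density on $\mathbb R$, supported in $[-1,1]$ and non-increasing on $[0,1]$. For small $\epsilon>0$, set
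\[
\theta(t):=\int_{t/\epsilon}^\infty\rho,\qquad\sigma(t):=-\int_t^\infty\theta.
\]
Then $\sigma'=\theta\in[0,1]$ and $\theta'\leq0$. Moreover, $\sigma(t)=0$ for $t\geq\epsilon$ and, since $\theta(t)+\theta(-t)=1$, $\sigma(t)=t$ for $t\leq-\epsilon$. For $|t|\leq\epsilon$ we have
\begin{equation}\label{E:theta}
\theta(1-\theta)\leq\int_{|t|/\epsilon}^1\rho\leq\rho(t/\epsilon)=\epsilon|\theta'|.
\end{equation}
Consider the smooth metric
\[
\bar g:=\de t^2+e^{2at}h_{\sigma(t)}.
\]
It equals $g$ for $t\leq-\epsilon$, so it extends by $g$ to the rest of $W$. For $t\geq\epsilon$ it equals $\hat g:=\de t^2+e^{2at}g_S$, and $\Ric_{\hat g}\geq-(n-1)a^2$ by \eqref{E:Ric} and $\Ric_S\geq0$.

It remains to consider $|t|\leq\epsilon$. The slices of $\bar g$ have
\[
A=a\,\Id+\theta B_\sigma,\qquad\partial_tA=\theta'B_\sigma+\theta^2\dot B_\sigma,
\]
where $\dot B_s:=\partial_sB_s$. Insert this in \eqref{E:Ric} and separate the terms containing $\theta'$. The others form a polynomial of degree at most two in $\theta$, whose coefficients are smooth functions of $(x,t,\sigma)$ independent of $\epsilon$. Freezing these coefficients at $t=\sigma=0$, we get
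\[
\Ric_{\bar g}=|\theta'|\,T+P(\theta)+O(\epsilon),\qquad
T:=(\tr B_\sigma)\,\de t^2+\bar g(B_\sigma\,\cdot\,,\cdot),
\]
as quadratic forms on $T_xS\oplus\mathbb R$, where $P(\theta)=P_0+\theta P_1+\theta^2P_2$. For small $\epsilon$ we have $T\geq\frac12(\kappa-a)\bar g$.

The same computation with $\sigma(t)=t$ shows that $P(1)$ is $\Ric_M$ at $(x,0)$. With $\sigma\equiv0$, it shows that $P(0)$ is $\Ric_{\hat g}$ at $(x,0)$. Since
\[
P(\theta)=\theta P(1)+(1-\theta)P(0)-\theta(1-\theta)P_2,
\]
inequality \eqref{E:theta} yields, with $C$ independent of $\epsilon$,
\[
\Ric_{\bar g}\geq\Big(\frac{\kappa-a}2-C\epsilon\Big)|\theta'|-(n-1)\max\{a^2,\kappa^2\}-C\epsilon.
\]
The first term is non-negative for small $\epsilon$. We obtain $g^j$ by choosing first $a$ close enough to $\kappa$, and then $\epsilon$ small enough.
\end{proof}

Uniform convergence of the metrics is enough to pass a Laplacian bound to the limit, because its weak form contains no derivatives of the metric.

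\begin{lemma}\label{L:lap}
If $H_{S'}\geq-\kappa$, then $\Delta\sd\leq(n-1)\kappa$ weakly on $\X\setminus S'$. That is,
\begin{equation}\label{E:weak}
-\int\nabla\sd\cdot\nabla\psi\,\de\Vol\leq(n-1)\kappa\int\psi\,\de\Vol
\end{equation}
for every Lipschitz $\psi\geq0$ with compact support in $\X\setminus S'$.
\end{lemma}

\begin{proof}
Take an open set $\Omega\Subset\X\setminus S'$ containing the support of $\psi$, and let $R:=\sup_\Omega\sd$. Apply Lemma \ref{L:smooth} to a ball $W$ containing the $3R$-neighbourhood of $\Omega$, and let $\sd_j$ be the distance from $S'\cap W$ in $(W,g^j)$. For large $j$, the curves that start in $\Omega$ and have $g^j$-length at most $2R$ stay in a fixed compact subset of $W$. Hence, on $\Omega$, the distances $\sd_j$ are realized by shortest paths and converge uniformly to $\sd$.

Apply Lemma \ref{L:classical} with $c=\kappa$ and $K=\kappa^2+1/j$. As $j\to\infty$, the corresponding functions $\eta$ converge to the constant solution $\kappa$, uniformly on bounded intervals. Therefore
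\[
\Delta_{g^j}\sd_j\leq(n-1)\kappa+o(1)\quad\text{on }\Omega
\]
in the sense of distributions. The $\sd_j$ are uniformly locally Lipschitz, so their differentials converge to that of $\sd$ weakly in $L^2(\Omega)$. Testing with $\psi$ and letting $j\to\infty$ gives \eqref{E:weak}.
\end{proof}

\section{Proofs of Theorems \ref{T1}, \ref{T2}, and \ref{T3}}

Theorems \ref{T1} and \ref{T2} are the cases $\kappa=0$ and $\kappa=1$ of the statement below. Theorem \ref{T3} is the case $\kappa=-1$: there $S'=S\times\{l\}$ is connected, $g_{S'}=e^{2l}g_S$, and one substitutes $t=l-r$.

\begin{thm}\label{T:main}
Let $\kappa\in\{-1,0,1\}$, let $S$ be a parabolic connected component of $\partial M$, and let $S':=\partial M\setminus S\neq\emptyset$. Assume \eqref{E:hyp} and $H_{S'}\geq-\kappa$. Then, for some $l>0$, the map $\Phi(x,r):=\exp_x(-r\nu)$ is an isometry from $(S\times[0,l],\de r^2+e^{-2\kappa r}g_S)$ onto $M$.
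\end{thm}

\begin{proof}
Let $\X$, $N$ and $\sd$ be as in Section \ref{S2}. The main point is Step 1. Steps 2 and 3 are a form of the classical analysis of the equality case, cf.\ \cite{Kasue,CK}.

\smallskip
\textbf{Step 1.} The function $\sd$ is constant on $S$.
\smallskip

On $N$ we have
\begin{equation}\label{E:LapN}
\Delta=\partial_t^2+(n-1)\kappa\,\partial_t+e^{-2\kappa t}\Delta_S.
\end{equation}
Set $u:=\sd-t$. Every path from $N$ to $S'$ crosses $S$, so $u\geq0$. Lemma \ref{L:lap} and $|\nabla\sd|=1$ give
\[
\Delta u\leq0\ \text{ weakly},\qquad|\nabla u|^2=2-2\partial_t\sd=-2\partial_tu\ \text{ a.e.}
\]
Hence $w:=e^{-nu}$ satisfies $0<w\leq1$ and $0\leq\partial_tw\leq2n$. By the chain rule (that is, testing $\Delta u\leq0$ with $nw\psi$),
\[
\Delta w\geq n^2w|\nabla u|^2=2n\,\partial_tw.
\]
Since $2n-(n-1)\kappa\geq3$ and $\partial_tw\geq0$, formula \eqref{E:LapN} gives
\[
e^{-2\kappa t}\Delta_Sw\geq-\partial_t^2w+3\,\partial_tw
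\]
in the sense of distributions. Thus, for non-negative $\phi\in C_c^\infty(S)$ and $\zeta\in C_c^\infty((0,\infty))$,
\[
\int_S\int_0^\infty\zeta e^{-2\kappa t}w\,\Delta_S\phi\,\de t\,\de\Vol_S
\geq\int_S\int_0^\infty(\zeta'+3\zeta)\,\phi\,\partial_tw\,\de t\,\de\Vol_S.
\]
As $w$ and $\partial_tw$ are bounded, both sides are continuous in $\zeta$ for the norm $\int_0^\infty(|\zeta'|+e^{2t}|\zeta|)\,\de t$. By approximation we may therefore take $\zeta(t)=te^{-3t}$, which vanishes at $0$ and has $\zeta'+3\zeta=e^{-3t}$. In terms of
\[
U(x):=\int_0^\infty te^{-(3+2\kappa)t}\,w(x,t)\,\de t,
\]
the inequality becomes
\begin{equation}\label{E:key}
\int_SU\,\Delta_S\phi\,\de\Vol_S\geq\int_S\int_0^\infty e^{-3t}\,\phi\,\partial_tw\,\de t\,\de\Vol_S\geq0.
\end{equation}
So $U$ is subharmonic on $S$. It is also continuous, with $0<U\leq1$, and hence constant by parabolicity. The left-hand side of \eqref{E:key} then vanishes for every $\phi$, which forces $\partial_tw=0$. Consequently $w=(3+2\kappa)^2U$ is constant, and $\sd$ has a constant value $l$ on $S$. Since $S'$ is closed and disjoint from $S$, we have $l>0$.

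\smallskip
\textbf{Step 2.} The map $\Phi:S\times[0,l]\to M$ is a diffeomorphism.
\smallskip

For $x\in S$, let $\gamma_x:[0,l]\to\X$ be a unit speed shortest path from $x$ to $S'$. Since $\sd(\gamma_x(r))=l-r$, it avoids $S\cup S'$ for $0<r<l$, and so lies in $M$. It is a shortest path between $S$ and $S'$, hence a geodesic orthogonal to both. Thus $\Phi(x,r)=\gamma_x(r)$ is defined and smooth on $S\times[0,l]$.

The map $\Phi$ is injective. Indeed, the point $\gamma_x(r)$ determines $r=l-\sd$. If $\gamma_x(r)=\gamma_y(r)$ with $r>0$, then the two velocities agree, so that $x=y$. For $r<l$ this holds because shortest paths have no corners, and for $r=l$ because both velocities equal $\nu$.

It is also an immersion. For $r<l$, the point $\gamma_x(r)$ is not focal for $S$, because $\gamma_x$ minimizes the distance from $S$ beyond it. At $r=l$, the vector $\partial_r\Phi$ is normal to $S'$, and $\Phi(\cdot,l):S\to S'$ has the smooth left inverse $y\mapsto\exp_y(-l\nu)$, computed in any smooth extension of $M$.

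Being an immersion between $n$-manifolds that takes boundary to boundary, $\Phi$ has open image. It is proper, because $S$ is closed in $M$ and $\Phi(x,r)$ is within distance $l$ of $x$. Its image is therefore also closed, and equals $M$.

\smallskip
\textbf{Step 3.} We identify the metric.
\smallskip

By the Gauss lemma, $\Phi^*g=\de r^2+k_r$ for metrics $k_r$ on $S$, with $k_0=g_S$. Let $A:=\frac12k_r^{-1}\partial_rk_r$ and $E:=A+\kappa\,\Id$. The first equation in \eqref{E:Ric} gives
\[
\partial_r\tr E\leq(n-1)\kappa^2-|A|^2=2\kappa\tr E-|E|^2,
\]
that is,
\[
\partial_r\big(e^{-2\kappa r}\tr E\big)\leq-e^{-2\kappa r}|E|^2.
\]
On the other hand,
\[
\tr E|_{r=0}=(n-1)(\kappa-H_S)\leq0\leq(n-1)(\kappa+H_{S'})=\tr E|_{r=l}.
\]
Integrating over $[0,l]$ shows that $E\equiv0$. Hence $\partial_rk_r=-2\kappa k_r$, and $k_r=e^{-2\kappa r}g_S$.
\end{proof}

\section{Conclusive remarks}

Theorems \ref{T1}--\ref{T3} are now proved. Cucinotta and Mondino also give a variant of Theorem \ref{T3} that allows additional boundary components \cite[Theorem 3.2]{CM}. It is the case $\kappa=-1$ of the next statement, which follows by combining the above with their maximum principle argument.

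\begin{thm}
Let $\partial M=S\sqcup S'\sqcup S''$, where each part is a union of components, $S$ is non-empty, connected and parabolic, and $S'\neq\emptyset$. Let $\kappa\in\{-1,0,1\}$. Assume $H_{S'}\geq-\kappa$, and assume \eqref{E:hyp} with $S\cup S''$ in place of $S$. Then $S''=\emptyset$, so that Theorem \ref{T:main} applies.
\end{thm}

\begin{proof}
Build $\X$ by attaching cylinders along $S\cup S''$. Lemma \ref{L:lap} holds, and Step 1, carried out on the cylinder over $S$, gives $\sd\equiv l>0$ on $S$.

Let $\X'':=M\cup(S''\times(0,\infty))$, and let $r$ be the distance from $S$ in $\X''$. Curves from $S$ of length less than $l$ do not reach $S'$. Hence the proof of Lemma \ref{L:lap} applies to $r$ on every open $\Omega\Subset\{0<r<l\}$, with $c=-\kappa$ because $H_S\geq\kappa$. It gives $\Delta r\leq-(n-1)\kappa$, so $\sd+r$ is weakly superharmonic on $\{0<r<l\}$.

We have $\sd+r\geq l$ on $\X''$, with equality along any shortest path from $S$ to $S'$. The set of interior points of $\X''$ where equality holds is thus non-empty, relatively closed, and contained in $\{0<r<l\}$. It is also open, since a weak supersolution of a uniformly elliptic equation in divergence form is constant near an interior minimum \cite[Theorem 8.19]{GT}. Therefore $\sd+r\equiv l$ on $\X''$. Since $\sd$ is unbounded on every attached cylinder, $S''=\emptyset$.
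\end{proof}

Parabolicity was used only to conclude that $U$ is constant. The hypothesis $\Ric_S\geq0$, and the bound on $\II_S$ beyond its trace, were used only in Lemma \ref{L:smooth}. The question raised in \cite{CM}, whether these two hypotheses can be replaced by $H_S\geq\kappa$, is not settled by this argument.

\begin{thebibliography}{99}
\small

\bibitem{Cal} E. Calabi, \emph{An extension of E. Hopf's maximum principle with an application to Riemannian geometry}, Duke Math. J. 25 (1958), 45--56.

\bibitem{CaMo} F. Cavalletti and A. Mondino, \emph{New formulas for the Laplacian of distance functions and applications}, Anal. PDE 13 (2020), 2091--2147.

\bibitem{CG} J. Cheeger and D. Gromoll, \emph{The splitting theorem for manifolds of nonnegative Ricci curvature}, J. Differential Geom. 6 (1971), 119--128.

\bibitem{CoMi} T. H. Colding and W. P. Minicozzi II, \emph{Distance between minimal surfaces and flows}, arXiv:2605.10589.

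\bibitem{CK} C. B. Croke and B. Kleiner, \emph{A warped product splitting theorem}, Duke Math. J. 67 (1992), 571--574.

\bibitem{CM} A. Cucinotta and A. Mondino, \emph{A splitting theorem for manifolds with a convex boundary component and applications}, arXiv:2406.09784; accepted in Rev. Mat. Iberoam.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic partial differential equations of second order}, 2nd ed., Springer, 1983.

\bibitem{Gri} A. Grigor'yan, \emph{Analytic and geometric background of recurrence and non-explosion of the Brownian motion on Riemannian manifolds}, Bull. Amer. Math. Soc. 36 (1999), 135--249.

\bibitem{GL} M. Gromov and H. B. Lawson, \emph{The classification of simply connected manifolds of positive scalar curvature}, Ann. of Math. 111 (1980), 423--434.

\bibitem{Ishii} H. Ishii, \emph{On the equivalence of two notions of weak solutions, viscosity solutions and distribution solutions}, Funkcial. Ekvac. 38 (1995), 101--120.

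\bibitem{KasueLap} A. Kasue, \emph{A Laplacian comparison theorem and function theoretic properties of a complete Riemannian manifold}, Japan. J. Math. 8 (1982), 309--341.

\bibitem{Kasue} A. Kasue, \emph{Ricci curvature, geodesics and some geometric properties of Riemannian manifolds with boundary}, J. Math. Soc. Japan 35 (1983), 117--131.

\bibitem{Ket} C. Ketterer, \emph{Glued spaces and lower Ricci curvature bounds}, arXiv:2308.06848.

\bibitem{MMU} C. Mantegazza, G. Mascellani and G. Uraltsev, \emph{On the distributional Hessian of the distance function}, Pacific J. Math. 270 (2014), 151--166; arXiv:1303.1421.

\bibitem{Per} G. Perelman, \emph{Construction of manifolds of positive Ricci curvature with big volume and large Betti numbers}, in Comparison Geometry, MSRI Publ. 30, Cambridge Univ. Press, 1997, 157--163.

\bibitem{RW} P. Reiser and D. J. Wraith, \emph{A generalization of the Perelman gluing theorem and applications}, arXiv:2308.06996.

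\bibitem{Sch} A. Schlichting, \emph{Gluing Riemannian manifolds with curvature operators at least $\kappa$}, arXiv:1210.2957.

\end{thebibliography}

\end{document}
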